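# Heat kernels of arbitrary quasidiffusions, log-concavity in time, and the saddlepoint approximation

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the transition density $p(t,x,y)$ of every one-dimensional quasidiffusion, for all $t$, $x$ and $y$, up to absolute constants. The class includes diffusions on an interval, birth-and-death chains, and Brownian motion on a closed subset of the line. The density lies between $0.72$ and $1.78$ times an integral of saddlepoint approximations formed from positive solutions of the Sturm–Liouville equation. No regularity of the speed measure is assumed, and nothing is lost in the exponent. The reason is that the joint density of the minimum, the maximum and the endpoint is a sum of two log-concave functions of time. The same constants serve for hitting time densities and for the heat kernel from the pole of any rotationally symmetric manifold.

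We also give an explicit error bound for the saddlepoint approximation formed from the resolvent alone. For doubling speed measures it turns two-sided resolvent estimates into two-sided heat kernel estimates. As an application, we find closed-form estimates for the transition probabilities of Brownian motion on $\{\pm q^k:k\in\mathbb Z\}\cup\{0\}$, with and without killing at $0$.

## 1. Introduction

Let $m$ be a Radon measure on an open interval $J=(l,r)$. Brownian motion, run on the clock obtained by integrating its local times against $m$, becomes a Markov process on the support of $m$. Such processes are called *quasidiffusions* or *gap diffusions* [15, 21]. After a change of scale they include one-dimensional diffusions and birth-and-death chains. Bhamidi, Evans, Peled and Ralph [4] showed that Lévy's martingale conditions single out one of them on each closed set $\mathbb T$ that is unbounded in both directions. For $\mathbb T_q=\{\pm q^k:k\in\mathbb Z\}\cup\{0\}$ they found the resolvent by means of continued fractions, and they left open the passage from the resolvent to the transition probabilities [4, §§8, 10].

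That obstacle is not special to $\mathbb T_q$. The resolvent is built from positive solutions of a second order equation, and these can usually be estimated. The inversion integral and the spectral expansion both oscillate, and off the diagonal they cancel almost completely. Our aim is to remove the obstacle, up to an absolute constant factor, for every $m$.

For $a<b$ in $J$ put

$$K(a,b)=\sum_{n\ge0}(2\lambda)^n\int_{a<z_1<\dots<z_n<b}(z_1-a)(z_2-z_1)\cdots(b-z_n)\,m(dz_1)\cdots m(dz_n).\tag{1.1}$$

This is the value at $b$ of the solution of $u''=2\lambda um$ with $u(a)=0$ and $u'(a)=1$. We regard it as a function of $\lambda$. For a birth-and-death chain it is a polynomial, the denominator of a finite continued fraction. The *saddlepoint approximation* [10] to the inverse of a Laplace transform $F$ is

$$S_t[F]=\frac{e^{\lambda t}F(\lambda)}{\sqrt{2\pi(\log F)''(\lambda)}},$$

where $\lambda$ is the real point, to the right of the singularities of $F$, that minimizes $e^{\lambda t}F(\lambda)$. For $x\le y$ set

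$$\Sigma(t,x,y)=\int_l^x\!\!\int_y^r\left(S_t\!\left[\frac{2K(a,x)K(y,b)}{K(a,b)^3}\right]+S_t\!\left[\frac{2K(a,y)K(x,b)}{K(a,b)^3}\right]\right)db\,da .$$

We show in Section 4 that the transition density with respect to $m$ satisfies

$$\sqrt{\pi/6}\;\Sigma(t,x,y)\ \le\ p(t,x,y)\ \le\ \sqrt\pi\;\Sigma(t,x,y)\tag{1.2}$$

for **every** $m$, every $t>0$, and all $x\le y$ in the support of $m$. Some input such as $K$ is unavoidable, since an estimate of this precision on a bounded interval determines the principal eigenvalue exactly.

It is natural to ask whether one can simply apply $S_t$ to the resolvent. In general the result is wrong by an unbounded factor, even for two states. In Section 5 we bound the error in terms of a single dimensionless number, and deduce that the simple approximation is correct up to constants when $m$ is doubling. In Section 6 we use both results on $\mathbb T_q$. What we obtain there are two-sided estimates, not exact formulae.

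Two-sided heat kernel estimates in the literature are mostly of two kinds. General theorems, such as [1, 2, 8, 20], assume ellipticity, volume doubling or controlled volume fluctuations, and have different constants in the exponents of the upper and lower bounds. Estimates with matching exponents have been proved for particular operators: for example, on hyperbolic space [11], for Bessel hitting times [7], and on spheres and for Jacobi expansions [23]. We know of no earlier estimate of either kind that holds for all speed measures.

Several of our ingredients have a history. Passage times of birth-and-death chains and diffusions were related to log-concavity and to sums of exponential variables by Keilson [18] and Kent [19]. Their general structure was found by Yamazato [27], and the transforms in Section 2 are those of Bondesson's class [6]. Decompositions of diffusions at their extremes appear in [9, 24]. Uniform saddlepoint approximations are studied under log-concavity in [16], and for subordinators under scaling hypotheses in [14]. The contour in Section 3 is Kwaśnicki's "spine" [22]. Tang [26] used such a contour to bound the density of a sum of exponential variables at its mean, and the equation that describes it occurs in Biane's work on free convolution [5].

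## 2. Quasidiffusions and the phase of a Laplace transform

Throughout, $-\infty\le l<r\le\infty$, the measure $m$ is nonzero, and $E$ is its support in $J$. The Brownian motion is killed on leaving $J$, and its local times are occupation densities. The time-changed process $X$ has generator $\frac12\frac{d}{dm}\frac{d}{dx}$. A reflecting barrier is obtained by letting $m$ vanish beyond it.

Write $G_\lambda(x,y)=\int_0^\infty e^{-\lambda t}p(t,x,y)\,dt$. A superscript $a,b$ on $p$ or $G$ means that $J$ is replaced by $(a,b)$. Let $\lambda_1(a,b)<\lambda_2(a,b)<\cdots$ be the Dirichlet eigenvalues on $(a,b)$, and let $n_{a,b}(s)$ be the number of them below $s$. The standard facts (B1)–(B6) that we use are stated in Section 7.

**Definition 2.1.** A positive function $F$ on $(-\theta,\infty)$ has *phase* $N$ and *edge* $\theta$ if $N\ge0$ and

$$t(\lambda):=-\frac{F'(\lambda)}{F(\lambda)}=\int_\theta^\infty\frac{N(s)\,ds}{(s+\lambda)^2}<\infty,\qquad\lambda>-\theta .$$

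It is *saturated* if $N\ge1$ on $(\theta,\infty)$.

For such a function put

$$\sigma(\lambda)^2:=(\log F)''(\lambda)=2\int_\theta^\infty\frac{N(s)\,ds}{(s+\lambda)^3},\qquad \delta(\lambda):=(\lambda+\theta)\sigma(\lambda).$$

Then

$$\delta(\lambda)^2\le2(\lambda+\theta)\,t(\lambda).\tag{2.1}$$

Unless $F$ is constant, $t(\lambda)$ decreases strictly to $0$. We call $\lambda$ the *saddle point* for $t=t(\lambda)$, and then $S_t[F]=e^{\lambda t}F(\lambda)/(\sqrt{2\pi}\,\sigma(\lambda))$. If $F$ is saturated, then

$$t(\lambda)\ge\frac1{\lambda+\theta}\quad\text{and}\quad\delta(\lambda)\ge1,\tag{2.2}$$

so every $t>0$ has a saddle point.

Phases add when functions are multiplied, and the edge may always be lowered by extending $N$ by zero. By (B1), $1/K(a,b)$ has phase $n_{a,b}$. By (B4), a Stieltjes function has a phase with values in $[0,1]$.

## 3. Inverting a Laplace transform on the real axis

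Suppose that $F$ is nonconstant with phase $N$ and edge $\theta$. Fix $\lambda>-\theta$ and write $t,\sigma,\delta$ for the values at $\lambda$. Let $U$ be the variable $1/(\sigma(s+\lambda))$ when $s$ has the probability density $2N(s)/(\sigma^2(s+\lambda)^3)$. Thus $0\le U\le1/\delta$. Integrating the formula in Definition 2.1 gives, for $z>-\delta$,

$$\log\frac{e^{(\lambda+z/\sigma)t}F(\lambda+z/\sigma)}{e^{\lambda t}F(\lambda)}=\frac{z^2}{2}\,\mathbb E\Big[\frac1{1+zU}\Big]=:\Phi(z).\tag{3.1}$$

The function $\Phi$ is analytic on $\mathbb C\setminus(-\infty,-\delta]$.

### 3.1. *A saddlepoint inequality*

Let $\chi$ have the chi-squared distribution with three degrees of freedom, and put

$$L(\delta):=\mathbb E\sqrt{\big(1-\chi/(3\delta^2)\big)_+}\,.$$

This function is positive and increasing, and $L(\delta)\ge1-\delta^{-2}$.

**Proposition 3.1.** *If $F$ is the Laplace transform of a nonnegative continuous function $f$ on $(0,\infty)$, then*

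$$L(\delta)\le\frac{f(t)}{S_t[F]}\le\sqrt{1+3\delta^{-2}} .$$

*Proof.* Put $u=1/\delta$. Let $T$ have density $e^{-\lambda s}f(s)/F(\lambda)$ and set $Y=(T-t)/\sigma$. By (3.1), $\mathbb E[e^{-zY}]=e^{\Phi(z)}$ for $\operatorname{Re}z>-\delta$. The ratio to be bounded is $\sqrt{2\pi}$ times the density of $Y$ at $0$.

We first regularize $U$. Let $Z$ be an independent standard normal variable. The transform of $\sqrt{1-\varepsilon}\,Y+\sqrt\varepsilon\,Z$ has the same form, with a $[0,u]$-valued $U$ that has an atom at $0$. Its density at $0$ converges to that of $Y$ as $\varepsilon\downarrow0$, because the latter is continuous there. When $\mathbb P\{U=0\}=\varepsilon>0$ we have $|e^{\Phi(iv)}|\le e^{-\varepsilon v^2/2}$, so the density at $0$ is

$$I=\frac1{2\pi}\int_{\mathbb R}e^{\Phi(iv)}\,dv=\frac1\pi\operatorname{Im}\int_0^{i\infty}e^{\Phi(z)}\,dz .$$

By dominated convergence, $I$ changes arbitrarily little if we mix a small multiple of the uniform distribution on $[0,u]$ into the law of $U$. It therefore suffices to bound $\sqrt{2\pi}\,I$ when this law has an atom of mass $\varepsilon>0$ at $0$ and dominates a multiple of Lebesgue measure on $[0,u]$.

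Suppose that $w>0$, $\operatorname{Im}z>0$ and $\Phi(z)=-w$. With $\omega=-1/z$ and $\tau=1/(2w)$, the equation reads

$$\omega=\tau\,\mathbb E\Big[\frac1{U-\omega}\Big].\tag{3.2}$$

Its imaginary part says that $\tau|U-\omega|^{-2}$ has expectation $1$. Let $\tilde{\mathbb E}$ denote expectation with this weight, and put $\alpha=\operatorname{Re}\omega$. The real part of (3.2) gives $\tilde{\mathbb E}[U]=2\alpha$. Hence

$$\tau=\tilde{\mathbb E}|U-\omega|^2=|\omega|^2-4\alpha^2+\tilde{\mathbb E}[U^2],\qquad 4\alpha^2\le\tilde{\mathbb E}[U^2]\le2\alpha u .\tag{3.3}$$

It follows that $|\omega|^2\le\tau$ and that $(\operatorname{Im}\omega)^2\ge\tau+3\alpha^2-2\alpha u\ge\tau-u^2/3$. Since $\operatorname{Im}z=\operatorname{Im}\omega/|\omega|^2$, this proves the first inequality in

$$2w\,(1-2wu^2/3)\le(\operatorname{Im}z)^2\le2w\,(1+2wu^2).\tag{3.4}$$

For the second, (3.3) gives $\tau\le|\omega|^2+2\alpha u$. Divide by $\tau|\omega|^2$ and write $c=\alpha/|\omega|^2=-\operatorname{Re}z$. We get $|z|^2\le2w+4wuc$, so $(\operatorname{Im}z)^2\le2w+4wuc-c^2\le2w+4w^2u^2$.

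We next show that these points form a curve. The right side of (3.2) is a holomorphic self-map of the upper half-plane other than the identity. By the Schwarz–Pick lemma it has at most one fixed point, and its derivative there is not $1$. So the set of $w$ for which a solution $z(w)$ exists is open, and $z(w)$ is smooth on it. This set is also closed in $(0,\infty)$. Indeed, $0\le\alpha\le u/2$ and $|\omega|^2\le\tau$, while $\mathbb E|U-\omega|^{-2}=2w$ keeps $\omega$ away from $[0,u]$. Since $\Phi(z)\sim z^2/2$ at $0$, the set contains all small $w$, and $z(0+)=0$. It is therefore all of $(0,\infty)$.

In the sector $|\arg z-\pi/2|\le\pi/6$ we have $\Phi(z)/z^2\to\varepsilon/2$ uniformly as $z\to\infty$. Rouché's theorem and uniqueness give $z(w)\sim i\sqrt{2w/\varepsilon}$ as $w\to\infty$. Since $e^\Phi$ has Gaussian decay in the sector, we may move the path of integration to the curve. Integrating by parts,

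$$I=\frac1\pi\int_0^\infty e^{-w}\operatorname{Im}z'(w)\,dw=\frac1\pi\int_0^\infty e^{-w}\operatorname{Im}z(w)\,dw .$$

That is, $\sqrt{2\pi}\,I=\mathbb E[\operatorname{Im}z(\chi/2)/\sqrt\chi\,]$. By (3.4) this lies between $L(\delta)$ and $\mathbb E\sqrt{1+\chi u^2}\le\sqrt{1+3u^2}$. $\square$

### 3.2. *Log-concavity*

**Proposition 3.2.** *A saturated function $F$ is the Laplace transform of a positive, continuous, log-concave function $f$ on $(0,\infty)$, and*

$$\sqrt{\pi/6}\;S_t[F]\le f(t)\le\sqrt\pi\,S_t[F],\qquad t>0.\tag{3.5}$$

*If $\theta>0$, then also $f(t)\le\theta F(0)$.*

*Proof.* Suppose first that $\theta=0$. For $j\ge1$ let $F_j$ be the function with phase $\min(1,(N-j)_+)$ and $F_j(1)=1$. These phases sum to $N-1$, so

$$\lambda F(\lambda)=F(1)\prod_{j\ge1}F_j(\lambda).$$

By (B4), $F_j$ is a Stieltjes function. It is therefore the Laplace transform of a measure made up of a possible atom at $0$ and a nonincreasing density. The distribution function $V_j$ of this measure is concave on $[0,\infty)$, and hence log-concave.

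By (B5), the convolution of the first $k$ measures has a log-concave distribution function. Infinite mass causes no difficulty: on $[0,R]$ we may replace $V_j(t)$ by $V_j(t\wedge R)$. The continuity theorem for Laplace transforms now gives $F(\lambda)=\int_0^\infty e^{-\lambda t}V(t)\,dt$ with $V$ nondecreasing and log-concave. If $V$ vanished on $(0,\varepsilon)$, then $t(\lambda)\ge\varepsilon$ for all $\lambda$, which is false. So $V$ is positive, and hence continuous, on $(0,\infty)$.

For general $\theta$, a shift of $\lambda$ gives $f(t)=e^{-\theta t}V(t)$. If $\theta>0$, then $f(t)\le\theta\int_t^\infty e^{-\theta s}V(s)\,ds\le\theta F(0)$.

Finally, let $\lambda$ be the saddle point for $t$. The density $e^{-\lambda s}f(s)/F(\lambda)$ is log-concave with mean $t$ and variance $\sigma^2$, and (B6) applied to it is (3.5). $\square$

**Remark.** Fact (B6) is needed only for the values of the constants. Proposition 3.1 and (2.2) give (3.5) with the constants $L(1)>1/3$ and $2$.

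### 3.3. *Comparison*

Although $S_t[F]$ involves derivatives, it is enough to know $F$ up to a bounded factor.

**Lemma 3.1.** *Let $F$ and $\tilde F$ have phases with a common edge, and suppose that $A^{-1}\le\tilde F/F\le A$. Suppose that each has a saddle point for $t$ at which $\delta\ge\delta_0>0$. Then $S_t[F]/S_t[\tilde F]$ is bounded above and below by positive constants depending only on $A$ and $\delta_0$.*

*Proof.* The minima of $e^{\lambda t}F$ and $e^{\lambda t}\tilde F$ agree within a factor $A$. Let $W_c$ be the set where $e^{\lambda t}F$ is at most $e^c$ times its minimum, and define $\tilde W_c$ likewise. By (3.1), $\Phi(z)\le z^2/2$ for $z\ge0$, and $\Phi(z)\ge z^2/(2+2|z|/\delta_0)$ for $z>-\delta$. So the length of $W_c$ lies between $\sqrt{2c}/\sigma$ and $C(c,\delta_0)/\sigma$. Now $W_1\subseteq\tilde W_{1+2\log A}$ and $\tilde W_1\subseteq W_{1+2\log A}$. Hence the two values of $\sigma$ are comparable. $\square$

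## 4. Transition densities of a general quasidiffusion

The resolvent need not be saturated, but it is always a mixture of saturated functions. For $l<a<b<r$ and $x,y\in E\cap(a,b)$, in either order, put

$$F^{x,y}_{a,b}(\lambda):=\frac{2K(a,x)K(y,b)}{K(a,b)^3},\qquad\lambda>-\lambda_1(a,b).$$

**Theorem 4.1.** (i) *The function $F^{x,y}_{a,b}$ is saturated. In particular, it is the Laplace transform of a log-concave function $f^{x,y}_{a,b}$ satisfying (3.5).*

(ii) *For all $t>0$ and $x\le y$ in $E$,*

$$p(t,x,y)=\int_l^x\!\!\int_y^r\big(f^{x,y}_{a,b}(t)+f^{y,x}_{a,b}(t)\big)\,db\,da .\tag{4.1}$$

*Consequently, (1.2) holds.*

*Proof.* (i) The eigenvalue $\lambda_1(a,b)$ exists because $m((a,b))>0$. By (B1), the phase is

$$N=3n_{a,b}-n_{a,x}-n_{y,b},$$

and both $n_{a,x}$ and $n_{y,b}$ are at most $n_{a,b}$. Thus

$$n_{a,b}\le N\le3n_{a,b}.\tag{4.2}$$

So $N$ vanishes below $\l_{}\!\lambda_1(a,b)$ and is at least $1$ above it. Apply Proposition 3.2.

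(ii) Fix $\lambda\ge0$. The function $K$ is locally Lipschitz in each endpoint, and constancy of the Wronskian gives, almost everywhere,

$$\frac{\partial}{\partial b}\frac{K(y,b)}{K(a,b)}=\frac{K(a,y)}{K(a,b)^2},\qquad-\frac{\partial}{\partial a}\frac{K(a,x)}{K(a,b)}=\frac{K(x,b)}{K(a,b)^2}.\tag{4.3}$$

Apply these to $G^{a,b}_\lambda(x,y)=2K(a,x)K(y,b)/K(a,b)$. We find

$$\frac{\partial}{\partial b}G^{a,b}_\lambda(x,y)=\frac{2K(a,x)K(a,y)}{K(a,b)^2},\qquad-\frac{\partial^2}{\partial a\,\partial b}G^{a,b}_\lambda(x,y)=F^{x,y}_{a,b}+F^{y,x}_{a,b}.\tag{4.4}$$

Let $l<a_1<a_2<x\le y<b_2<b_1<r$. Integrate (4.4) over a rectangle and use uniqueness of Laplace transforms. For almost every $t$,

$$\int_{a_1}^{a_2}\!\!\int_{b_2}^{b_1}\big(f^{x,y}_{a,b}(t)+f^{y,x}_{a,b}(t)\big)\,db\,da=\big(p^{a_1,b_1}-p^{a_2,b_1}-p^{a_1,b_2}+p^{a_2,b_2}\big)(t,x,y).\tag{4.5}$$

(The integrand is jointly measurable by the Post–Widder formula.) By Proposition 3.2, each term of the integrand is continuous in $t$ and at most $2\lambda_1(a_2,b_2)/(b_2-a_2)$. Both sides of (4.5) are therefore continuous in $t$, and it holds for every $t>0$.

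By (B2), $p^{a,b}(t,x,x)$ is nonincreasing in $t$, so it is at most $G_0^{a,b}(x,x)/t\le2(x-a)/t$. Likewise $p^{a,b}(t,y,y)\le2(b-y)/t$. The Cauchy–Schwarz inequality gives

$$p^{a,b}(t,x,y)\le2\sqrt{(x-a)(b-y)}\,/\,t .$$

Thus the last three terms in (4.5) tend to $0$ as $a_2\uparrow x$ and $b_2\downarrow y$. Now let $a_1\downarrow l$ and $b_1\uparrow r$ and use monotone convergence. $\square$

By (4.5), the integrand in (4.1) is the joint density at $(a,b,y)$ of the minimum and maximum of the underlying Brownian path and the position $X_t$. Part (i) therefore estimates this trivariate density with no integration at all.

**Remark.** The theorem also holds with a killing measure $k$, if $K$ is defined from $u''=2u(\lambda m+k)$. To see this, take a positive solution $h$ for $\lambda=0$ and pass to the scale $h^{-2}dx$ and speed measure $h^2m$. This removes the killing and divides $K(a,b)$ by $h(a)h(b)$. Both $p(t,x,y)$ and $F^{x,y}_{a,b}\,da\,db$ are divided by $h(x)h(y)$.

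When one end of the range is known in advance, a single integral suffices.

**Corollary 4.1.** *Let $x<y$ be points of $E$. Under $\mathbb P^x$, the hitting time $T_y$ has a possibly defective density that lies between $\sqrt{\pi/6}$ and $\sqrt\pi$ times*

$$\int_l^xS_t\!\left[\frac{K(x,y)}{K(a,y)^2}\right]da .$$

*Proof.* By (B1) and (4.3), $\mathbb E^x[e^{-\lambda T_y}]=\int_l^xK(x,y)K(a,y)^{-2}\,da$. The integrand has phase $2n_{a,y}-n_{x,y}\ge n_{a,y}$, so it is saturated. $\square$

**Corollary 4.2.** *Consider a rotationally symmetric Riemannian manifold of any dimension, with pole $o$ and radius $R\le\infty$. Let $A(b)$ be the area of the sphere of radius $b$. Let $\phi$ be the regular radial solution of $\frac12\Delta\phi=\lambda\phi$ with $\phi(0)=1$. Then the minimal heat kernel of $\frac12\Delta$, between $o$ and a point at distance $\rho>0$, lies between $\sqrt{\pi/6}$ and $\sqrt\pi$ times*

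$$\int_\rho^RS_t\!\left[\frac{\phi(\rho)}{\phi(b)^2}\right]\frac{2\,db}{A(b)} .$$

*Proof.* The Green function of the ball of radius $b_1$ is $\int_\rho^{b_1}2\phi(\rho)\phi(b)^{-2}A(b)^{-1}\,db$. Moreover $\phi(b)=\prod_k(1+\lambda/\lambda_k(b))$, where the $\lambda_k(b)$ are the radial Dirichlet eigenvalues of the ball of radius $b$ [19]. They decrease in $b$, so the integrand is saturated. Invert under the integral as in (4.5), and let $b_1\uparrow R$. $\square$

## 5. When the resolvent alone is enough

Let $\lambda_*\ge0$ be the bottom of the spectrum of the negative of the generator on $L^2(m)$.

**Theorem 5.1.** *For $x\le y$ in $E$, the function $\lambda\mapsto G_\lambda(x,y)$ has a phase with edge $\lambda_*$, and this phase is at least that of $G_\lambda(y,y)$. If $\lambda>-\lambda_*$ is the saddle point for $t$ and $\delta=\delta(\lambda)$, then*

$$1-\delta^{-2}\le L(\delta)\le\frac{p(t,x,y)}{S_t[G(x,y)]}\le\sqrt{1+3\delta^{-2}} .$$

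*Proof.* By (B2), $G_\lambda(y,y)$ is a nonconstant Stieltjes function of $\lambda+\lambda_*$. For $x<y$,

$$G_\lambda(x,y)=G^{l,y}_\lambda(x,x)\cdot\frac1{2K(x,y)}\cdot G_\lambda(y,y).$$

This follows from (B1) when $J$ is replaced by a relatively compact subinterval, and in general by passing to the limit. Shrinking the interval cannot lower the bottom of the spectrum, so each factor has a phase with edge $\lambda_*$. Apply Proposition 3.1. $\square$

**Example.** The dependence on $\delta$ is real. Let $J=\mathbb R$ and let $m$ have masses $1$ at $0$ and $R$ at $1$. With $\gamma=(1+1/R)/2$,

$$p(t,0,0)=\frac{1+Re^{-\gamma t}}{1+R},\qquad G_\lambda(0,0)=\frac{\lambda+1/(2R)}{\lambda(\lambda+\gamma)} .$$

Take $\lambda=R^{-2/3}$ and let $R\to\infty$. Then $t\sim R^{1/3}/2$ and $\sigma^2\sim R$. So $S_t[G(0,0)]$ is of order $R^{-1/2}$, whereas $p(t,0,0)\sim R^{-1}$.

In the rest of this section, and for resolvents in the next, we use the edge $0$.

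**Lemma 5.1.** *If $F$ is a Stieltjes function and $F(A\lambda)\le F(\lambda)/2$ for some $A>1$ and $\lambda>0$, then $\delta(\lambda)\ge1/(5A)$.*

*Proof.* We have $0\le N\le1$ and

$$\log2\le\int_0^\infty N(s)\Big(\frac1{s+\lambda}-\frac1{s+A\lambda}\Big)ds .$$

The range $s>2A\lambda$ contributes at most $1/2$. On the remaining range, $1/(s+\lambda)\le(3A\lambda)^2/(s+\lambda)^3$, so the contribution is at most $9A^2\delta^2/2$. Finally, $(2\log2-1)/9>1/25$. $\square$

**Corollary 5.1.** *Let $J=\mathbb R$ and $V(x,\rho)=m((x-\rho,x+\rho))$. Suppose that $V(x,2\rho)\le DV(x,\rho)$ for all $x\in E$ and $\rho>0$. Then every $t>0$ has a saddle point $\lambda>0$, at which $\delta\ge1/(80D^4)$. Hence $p(t,x,y)/S_t[G(x,y)]$ is bounded above and below by positive constants depending only on $D$.*

*Proof.* Put $Q(\lambda)=\inf_{\rho>0}(1/\rho+\lambda V(y,\rho))$. We have the classical bounds

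$$Q(\lambda)/8\le1/G_\lambda(y,y)\le Q(\lambda).\tag{5.1}$$

The upper bound comes from using a tent function in (B3). For the lower bound, let $\rho\le\infty$ be the distance from $y$ to the set where the function $u$ in (B3) equals $1/2$. The two terms in (B3) are then at least $1/(8\rho)$ and $\lambda V(y,\rho)/4$.

Doubling gives $Q(2D\lambda)\ge2Q(\lambda)$. So Lemma 5.1 applies to $G(y,y)$ for every $\lambda>0$, with $A=16D^4$. By Theorem 5.1 the same lower bound on $\delta$ holds for $G(x,y)$. By (2.1), $t(\lambda)\to\infty$ as $\lambda\downarrow0$. $\square$

## 6. Transition densities for $\mathbb T_q$

**In this section $q>1$ is fixed, and the constants in $\asymp$, $\lesssim$ and $O(\cdot)$ depend only on $q$.**

Brownian motion on $\mathbb T_q$ has the speed measure $m(\{z\})=\frac12(q-q^{-1})|z|$. Put $\kappa=(q-1)^2(q+1)/q^2$. From $z\ne0$ the process jumps to $z/q$ at rate $1/(\kappa z^2)$ and to $qz$ at rate $1/(q\kappa z^2)$ [4, §5]. Write $\hat p$ and $\hat G$ for the process on $J=(0,\infty)$, that is, killed at $0$.

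Given a bounded set $Z\subset\mathbb T_q\setminus\{0\}$, list it as $z_1,z_2,\dots$ in order of nonincreasing modulus. Set

$$\gamma_k=\frac{t}{\kappa\,k\,z_k^2},\qquad\Pi=\prod_k\min(1,\gamma_k),\qquad n=1+\#\{k:\gamma_k\le1\}.$$

**Theorem 6.1.** (i) *Let $x\le y$ be points of $\mathbb T_q$. Let $v$ be the point of $[x,y]$ nearest to $0$, and take $Z=(\mathbb T_q\cap[x,y])\setminus\{v\}$. For all $t>0$,*

$$p(t,x,y)\asymp\frac{\Pi}{|v|+\sqrt{t/n}} .$$

(ii) *Let $0<x\le y$ be points of $\mathbb T_q$, and take $Z=\mathbb T_q\cap[x,y]$. For all $t>0$,*

$$\hat p(t,x,y)\asymp\frac{nx}{t}\,\min\Big(1,\frac y{\sqrt t}\Big)\,\Pi .$$

*Proof.* We begin with the resolvents. Since $V(z,\rho)\asymp|z|+\rho$ for $z\in\mathbb T_q$, the measure $m$ is doubling. By (5.1), and by (B3) with a tent function supported on $[z/q,qz]$ in the killed case,

$$G_\lambda(z,z)\asymp\frac1{\sqrt\lambda+\lambda|z|},\qquad\hat G_\lambda(z,z)\asymp\frac z{1+\kappa\lambda z^2}.\tag{6.1}$$

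Let $h(z)=\mathbb E^z[e^{-\lambda T_{z/q}}]$ and $u=\kappa\lambda z^2$. Conditioning on the first jump gives

$$1/h(z)=1+u+(1-h(qz))/q .$$

By (B3) and (6.1),

$$1-h(qz)\le1-\frac{G_\lambda(qz,0)}{G_\lambda(0,0)}\le\frac{2q|z|}{G_\lambda(0,0)}\lesssim\sqrt u .$$

Hence $|\log((1+u)h(z))|\lesssim\sqrt u/(1+u)$, and the sum of this over $z\in\mathbb T_q\setminus\{0\}$ is $O(1)$. The strong Markov property now shows that $G_\lambda(x,y)$ in case (i), and $\hat G_\lambda(x,y)$ in case (ii), is comparable for all $\lambda>0$ to

$$\tilde F(\lambda)=H(\lambda)\prod_k\frac1{1+u_k},\qquad u_k=\kappa\lambda z_k^2 .$$

Here $H$ is the Stieltjes function $1/(\sqrt\lambda+\lambda|v|)$ in case (i) and the constant $x$ in case (ii).

We next evaluate $S_t[\tilde F]$, assuming that $t$ has a saddle point $\lambda>0$ with $\delta\gtrsim1$. Let $\nu=\#\{k:u_k\ge1\}$. Since $u_{k+2}\le u_k/q^2$ and $H$ has phase at most $1$,

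$$\lambda t=\nu+O(1),\qquad\delta^2=\nu+O(1),\qquad\prod_k(1+u_k)\asymp\prod_{k\le\nu}u_k .$$

By (2.1), $\lambda t\asymp\delta^2\asymp\nu+1$. Using $1/u_k=k\gamma_k/(\lambda t)$ and Stirling's formula,

$$S_t[\tilde F]\asymp\frac{\lambda H(\lambda)}{\sqrt{\nu+1}}\cdot\frac{e^{\lambda t}\,\nu!}{(\lambda t)^\nu}\prod_{k\le\nu}\gamma_k\asymp\lambda H(\lambda)\prod_{k\le\nu}\gamma_k .$$

Also $\gamma_k\asymp(\nu+1)/(ku_k)$. So $\gamma_{\nu-j}\lesssim(j+2)q^{-j}$ for $j\ge0$, and $1/\gamma_{\nu+j}\lesssim jq^{-j}$ for $j\ge1$. It follows that $n\asymp\nu+1$ and

$$S_t[\tilde F]\asymp\lambda H(\lambda)\,\Pi,\qquad\lambda\asymp n/t .\tag{6.2}$$

In case (i), $H(4\lambda)\le H(\lambda)/2$, so $\tilde F$ has $\delta\gtrsim1$ for all $\lambda>0$ by Lemma 5.1. By (2.1), every $t$ has a saddle point. Corollary 5.1, Lemma 3.1 and (6.2) prove (i).

In case (ii), there is a $\delta_0>0$, depending only on $q$, such that both $\hat G(x,y)$ and $\tilde F$ have $\delta\ge\delta_0$ for $\lambda\ge y^{-2}$. For $\hat G$ this follows from (6.1), Lemma 5.1 and Theorem 5.1. For $\tilde F$ it follows from $\delta\ge u_1/(1+u_1)$. Put $\varepsilon=\delta_0^2/2$. By (2.1), for $t\le\varepsilon y^2$ both saddle points exist and are at least $y^{-2}$. Theorem 5.1, Lemma 3.1 and (6.2) prove (ii) in this range.

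It remains to treat $t\ge\varepsilon y^2$. Here $n\asymp\Pi\asymp1$, and the claim is that $\hat p(t,x,y)\asymp xy\,t^{-3/2}$. We use Theorem 4.1. For $0<a<x$ and $b>y$, let $F$ be either of the two transforms in that theorem, let $f$ be its inverse, and put $g=f/F(0)$. This is a log-concave probability density. By (4.2) and (B1), its mean $M$ lies in $[\tau,3\tau]$, where

$$\tau=\sum_k\frac1{\lambda_k(a,b)}=\sum_{z\in\mathbb T_q\cap(a,b)}\frac{2(z-a)(b-z)}{b-a}\,m(\{z\}).$$

Each term of the last sum is at most $1/\lambda_1(a,b)$. Apart from the term with the largest $z$, we have $b-z\asymp b$, while $(z-a)z$ grows at least geometrically in $z$. So the sum is comparable to its largest term. Therefore

$$M\asymp\tau\asymp1/\lambda_1(a,b),\qquad\tau\lesssim b^2,\qquad\tau\asymp b^2\ \text{ if }b\ge q^3y .$$

Proposition 3.2 gives $g\le\lambda_1(a,b)\lesssim1/M$. The mode of $g$ is at most $2M$, so for $t\ge4M$ we have $M\ge\int_{t/2}^tsg(s)\,ds\ge t^2g(t)/4$. Together these give

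$$g(t)\lesssim\min(1/t,\ b^2/t^2).\tag{6.3}$$

For a lower bound, take $b/\sqrt t$ between $q^3/\sqrt\varepsilon$ and twice that number. Then $b\ge q^3y$ and $M\asymp t$. Let $\lambda>-\lambda_1(a,b)$ be the saddle point of $F$ for $t$. If $\lambda>0$, then (4.2), (B1) and (6.1) give

$$t\le3\sum_{0<z<b}\hat G_\lambda(z,z)\,m(\{z\})\lesssim\sum_{0<z<b}\frac{z^2}{1+\lambda z^2}\lesssim\frac b{\sqrt\lambda}.$$

So $|\lambda|\lesssim1/t$ whatever its sign. Jensen's inequality gives $F(\lambda)\ge F(0)e^{-\lambda M}$, and (2.1) and (2.2) give $\sigma^2\le2t^2$. By (3.5), $g(t)\gtrsim1/t$ for these $b$.

Finally, (4.4) gives $\int_0^x(F^{x,y}_{a,b}(0)+F^{y,x}_{a,b}(0))\,da=2xy/b^2$. Inserting (6.3) and the lower bound into (4.1), and integrating over $b$, we get $\hat p(t,x,y)\asymp xy\,t^{-3/2}$. $\square$

## 7. Background on strings and log-concave functions

For (B1)–(B3), see [12, 15, 17, 21]. We extend Green functions linearly across the gaps of $E$.

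**(B1)** For $l<a<b<r$,

$$K(a,b)=(b-a)\prod_k\big(1+\lambda/\lambda_k(a,b)\big).$$

The product is empty exactly when $m((a,b))=0$. The counting function $n_{a,b}$ increases with the interval. In each endpoint, $K$ solves $u''=2\lambda um$. For $a<x\le y<b$,

$$G^{a,b}_\lambda(x,y)=\frac{2K(a,x)K(y,b)}{K(a,b)},\qquad\sum_k\frac1{\lambda+\lambda_k(a,b)}=\int_{(a,b)}G^{a,b}_\lambda(z,z)\,m(dz),$$

and $G_0^{a,b}(z,z)\,m(\{z\})\le1/\lambda_1(a,b)$. For $x<y$ in $E$ and $\lambda>0$, we have $\mathbb E^x[e^{-\lambda T_y}]=\lim_{a\downarrow l}K(a,x)/K(a,y)$.

**(B2)** For $x,y\in E$ and $t>0$,

$$p(t,x,y)=\int_{[\lambda_*,\infty)}e^{-st}\rho_{x,y}(ds),$$

where $(\rho_{x,y})$ is a symmetric, nonnegative definite matrix of measures. As $(a,b)$ increases to $J$, the density $p^{a,b}(t,x,y)$ increases to $p(t,x,y)$.

**(B3)** For $\lambda>0$, the number $1/G_\lambda(y,y)$ is the minimum of $\frac12\int u'(z)^2\,dz+\lambda\int u^2\,dm$. The minimum is over locally absolutely continuous $u$ with $u(y)=1$ that vanish at the finite endpoints of $J$. The function $G_\lambda(\cdot,y)$ is Lipschitz with constant $2$.

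**(B4)** A *Stieltjes function* is a function on $(0,\infty)$ of the form $c+\int_{[0,\infty)}\rho(ds)/(s+\lambda)$, with $c\ge0$ and $\rho$ a positive measure. A positive function is of this form if and only if it has a phase, with edge $0$, taking values in $[0,1]$ [25, Theorems 6.10 and 7.3].

**(B5)** If two independent random variables have log-concave survival functions, then so does their sum [3]. By a change of sign, the same holds for distribution functions.

**(B6)** If $g$ is a log-concave probability density on $\mathbb R$ with mean $M$ and variance $\sigma^2$, then $1/\sqrt{12}\le\sigma g(M)\le1/\sqrt2$ [13].
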